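\documentclass[a4paper,10pt]{article}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[british]{babel}
\usepackage{natbib}
\usepackage{hyperref}
\bibpunct{(}{)}{;}{a}{}{,}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\edeg}{edeg}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\av}{av}

\title{Uniform Asymptotics for the Expected Degree of Real Grassmannians Using the Kinematic Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

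\begin{abstract}
The expected degree of the real Grassmannian $G(k,n)$ is the mean number of $k$-planes in $\R^n$ that meet $k(n-k)$ independent random $(n-k)$-planes nontrivially. Its precise asymptotics were known only for fixed $k$. We give a single closed formula whose relative error is $O(1/n)$ uniformly in $k$. Equivalently, we determine the volume of the Segre zonoid to this accuracy for matrices of every shape.

As a consequence we find the exact form of the square root law for this problem. The expected degree equals the square root of the complex degree times $(\pi/2)^{k(n-k)/2}e^{O(n)}$, and we identify the last factor including its constant. For fixed $k$ we obtain all the constants of Lerario and Mathis in closed form.
\end{abstract}
\tableofcontents

\section{Introduction}
The number of complex solutions of a generic enumerative problem does not depend on the data, whereas the number of real solutions does. It is therefore natural to draw the data at random and to ask for the mean. For polynomial systems with Kostlan's Gaussian coefficients this mean is exactly the square root of the number of complex solutions, see \citet{Shub1993} and \citet{Edelman1995}.

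\citet{Buergisser2020} started the corresponding study of Schubert calculus. Its basic problem is to count the $k$-planes in $\R^n$ that meet $N=k(n-k)$ given $(n-k)$-planes nontrivially. The complex count is the degree of the Grassmannian, and for suitable real data all solutions are real \citep{Sottile1999}. The mean real count is the \emph{expected degree} $\edeg G(k,n)$. It is also the universal factor in the mean number of flats tangent to convex hypersurfaces in random position \citep{Kozhasov2020}. No closed expression for it is known, even for $G(2,4)$.

The existing asymptotic results are of two kinds. Those of the first kind concern logarithms. \citet{Buergisser2020} find the leading term of $\log\edeg G(k,n)$ when $k$ is fixed or small compared with $n$, and deduce a square root law on the logarithmic scale for large $k$. Those of the second kind are asymptotic equivalents. The same authors obtain one for $k=2$, and \citet{Lerario2021} obtain one for every fixed $k$, with a constant expressed through an integral. These rest on Laplace's method in a space whose dimension depends on $k$, and give no control when $k$ grows. To our knowledge no equivalent was known along any sequence with $\min(k,n-k)\to\infty$, for instance for $G(k,2k)$.

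This article settles the asymptotic problem in all regimes at once. Write $m=n-k$ and assume $k\le m$, which is no restriction by duality. Theorem \ref{thm:main} states that
\begin{equation}\label{eq:intro}
\edeg G(k,n)=\Big(1+O\big(\tfrac1n\big)\Big)\Big(\frac{k}{k+1}\Big)^{\frac{(k-1)(k+2)}4}
\Bigg(\frac{\sqrt\pi\,\Gamma(\frac{k+1}2)}{\sqrt k\,\Gamma(\frac k2)}\Bigg)^{\!N}
\frac{\Gamma(\frac{N+1}2)}{\sqrt\pi}\prod_{j=1}^k\frac{\Gamma(\frac j2)}{\Gamma(\frac{m+j}2)}\,,
\end{equation}
where the implied constant is absolute.

Our starting point is the kinematic formula of \citet{Buergisser2020}. Like other formulas of Kac--Rice type, it writes the mean of a global count as a volume times a local quantity. Here the local quantity is the mean absolute determinant of $N$ random matrices of rank one, regarded as vectors in $\R^N$. By \citet{Vitale1991} it is proportional to the volume of a convex body, the Segre zonoid. The comparison of this body with its circumscribed ball, and its description through singular values, are also due to B\"urgisser and Lerario. The difficulty is that the volume involves the $N$-th power of the radial function, so that this function is needed with accuracy $o(1/N)$. Moreover, when $k$ is comparable to $m$, typical directions are far from those in which the zonoid touches the ball.

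Two new estimates overcome this. Theorem \ref{thm:radial} shows that the quadratic approximation of the logarithm of the radial function stays accurate far from the points of contact, because the leading cubic and quartic terms cancel. The quadratic term is a multiple of the sphericity statistic of \citet{John1971}. Theorem \ref{thm:laplace} computes the Laplace transform of this statistic with a uniform relative error. That its $\chi^2$-approximation survives in growing dimension, in the sense of convergence in law, was shown by \citet{Ledoit2002}. For the transform we use integration by parts under a tilted measure, a technique familiar from random matrix theory, cf.\ \citet{Johansson1998}.

\paragraph{Organisation of the Article}
Section \ref{sec:setup} defines the expected degree and reduces it to a volume ratio. The two estimates are stated in Section \ref{sec:approx}. Section \ref{sec:asymp} contains the main theorem and the comparison with the complex degree, and Section \ref{sec:examples} treats special cases. All proofs are in Appendix \ref{sec:proofs}.

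\section{Random Schubert Problems}\label{sec:setup}
\subsection{The Expected Degree}
Throughout, $1\le k\le m$ are integers and
\[
n=k+m\,,\qquad N=km\,,\qquad D=(k-1)(k+2)\,,\qquad \lambda=k/m\,.
\]
The mean of a $\chi$-distributed variable with $j$ degrees of freedom is $c_j=\sqrt2\,\Gamma(\frac{j+1}2)/\Gamma(\frac j2)$, and we put $\rho_k=c_k/\sqrt k\le1$. Unless stated otherwise, $C$ and the constants implied by $O(\cdot)$ are absolute.

\begin{definition}
Let $L_1,\dots,L_N$ be independent, uniformly distributed $m$-dimensional subspaces of $\R^n$. The expected degree of the Grassmannian $G(k,n)$ of $k$-dimensional subspaces of $\R^n$ is
\[
\edeg G(k,n)=\EE\Big[\#\big\{W\in G(k,n):\ W\cap L_i\ne\{0\}\text{ for all }i\big\}\Big]\,.
\]
\end{definition}
Taking orthogonal complements shows that $\edeg G(k,n)=\edeg G(m,n)$. The number of complex solutions is given by Schubert's formula
\begin{equation}\label{eq:schubert}
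\deg G_{\mathbb C}(k,n)=N!\prod_{j=1}^k\frac{\Gamma(j)}{\Gamma(m+j)}\,.
\end{equation}

\subsection{The Kinematic Formula and the Segre Zonoid}
We equip $\R^{k\times m}$ with the Frobenius inner product and denote its unit sphere by $\Sph$. Let $x\in\R^k$ and $x'\in\R^m$ be independent standard Gaussian vectors. The \emph{Segre zonoid} $\mathcal C(k,m)$ is the convex body in $\R^{k\times m}$ with support function $U\mapsto\frac12\EE|x^TUx'|$.

\begin{theorem}[\citealp{Buergisser2020}]\label{thm:BL}
We have
\[
\edeg G(k,n)=\frac{N!}{2^N}\,\vol G(k,n)\,\vol\mathcal C(k,m)\,,\qquad\text{where}\quad
\vol G(k,n)=\pi^{N/2}\prod_{j=1}^k\frac{\Gamma(\frac j2)}{\Gamma(\frac{m+j}2)}\,.
\]
\end{theorem}

We work with the rescaled body $K=\sqrt{2\pi}\,\rho_k^{-1}\,\mathcal C(k,m)$ and its radial function $r(Y)=\max\{t:tY\in K\}$, $Y\in\Sph$. For $u\in\R^k$ put
\[
H(u)=\rho_k^{-1}\,\EE\Big[\Big(\sum_{i=1}^ku_i^2x_i^2\Big)^{1/2}\Big]\,.
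\]
The next proposition restates the reduction of \citet{Buergisser2020} in our normalization.

\begin{proposition}\label{prop:reduction}
For unit vectors $u$ we have $\sqrt{2/\pi}\le H(u)\le1$. If $Y\in\Sph$ has singular values $y=(y_1,\dots,y_k)$, then
\begin{equation}\label{eq:radialmin}
r(Y)=\min_{u:\,\langle u,y\rangle>0}\frac{H(u)}{\langle u,y\rangle}\in\big[\sqrt{2/\pi},1\big]\,.
\end{equation}
Let $Y$ be uniform on $\Sph$, and let $v(k,m)=\EE[r(Y)^N]$ be the ratio of the volume of $K$ to that of the unit ball. Then
\begin{equation}\label{eq:reduction}
\edeg G(k,n)=v(k,m)\,\Big(\sqrt{\tfrac\pi2}\,\rho_k\Big)^{N}\,\frac{\Gamma(\frac{N+1}2)}{\sqrt\pi}\prod_{j=1}^k\frac{\Gamma(\frac j2)}{\Gamma(\frac{m+j}2)}\,.
\end{equation}
\end{proposition}

\section{Approximation of the Volume Ratio}\label{sec:approx}
For $k=1$ the body $K$ is the unit ball, so in this section we assume $k\ge2$. For $Y\in\Sph$ with singular values $y_i$ define
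\[
\alpha_i=ky_i^2-1\,,\qquad s_j=\frac1k\sum_{i=1}^k\alpha_i^j\,,\qquad\delta=\max_i|\alpha_i|\,.
\]
Thus $s_1=0$ and $|s_j|\le\delta^j$. The quantity $s_2$ is John's sphericity statistic.

\subsection{Expansion of the Radial Function}
\begin{theorem}\label{thm:radial}
For every $L>0$ there is a constant $C_L$ such that, for all $2\le k\le m$ and all $Y\in\Sph$ of rank $k$ with $\delta\le L$,
\[
\bigg|\log r(Y)+\frac{s_2}{4k}+\frac{s_3}{2k^2(k+4)}\bigg|\le C_L\,\frac{\delta^4}{k^3}\,.
\]
\end{theorem}

\begin{remark}
The power $k^{-3}$ is essential. If $k=m$, then $\delta$ is typically of order one and $N=k^2$, so an error of order $k^{-2}$ would change $r^N$ by a constant factor. Cubic and quartic terms of order $k^{-2}$ do occur in the support function, see \eqref{eq:Hexp}. They cancel in the passage to the radial function.
\end{remark}

\subsection{Laplace Transform of the Sphericity Statistic}
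Let $Y$ be uniform on $\Sph$ and put $Z(t)=\EE[e^{-ts_2}]$. We write $\Prb_t$ and $\EE_t$ for probability and expectation under the density $e^{-ts_2}/Z(t)$.

\begin{theorem}\label{thm:laplace}
For $2\le k\le m$ and $0\le t\le m/4$ the following hold.
\begin{enumerate}
\item[(i)] $Z(t)\ge e^{-k/2}$, and $\EE_t[\delta^p]\le C_p\lambda^{p/2}$ for every $p\ge1$, where $C_p$ depends only on $p$.
\item[(ii)] $|\EE_t[s_3]|\le C\lambda^2$.
\item[(iii)] $\log Z(t)=-\frac D4\log\big(1+\frac{4t}N\big)+O\big(\frac1m\big)$.
\end{enumerate}
\end{theorem}
The main term in (iii) is what one would get if $Ns_2/2$ were exactly $\chi^2$-distributed with $D/2$ degrees of freedom.

\section{Asymptotic Expected Degrees}\label{sec:asymp}
\subsection{Uniform Asymptotics}
\begin{theorem}\label{thm:main}
Uniformly over all $1\le k\le m$,
\[
v(k,m)=\Big(1+O\big(\tfrac1n\big)\Big)\Big(\frac k{k+1}\Big)^{D/4}\,.
\]
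Consequently \eqref{eq:intro} holds, and
\[
\vol\mathcal C(k,m)=\Big(1+O\big(\tfrac1n\big)\Big)\Big(\frac k{k+1}\Big)^{D/4}\,\frac{(\rho_k/\sqrt2)^N}{\Gamma(\frac N2+1)}\,.
\]
\end{theorem}

\subsection{Comparison with the Complex Degree}
\begin{corollary}[Square Root Law]\label{cor:sqrt}
Uniformly over all $1\le k\le m$,
\[
\frac{\edeg G(k,n)}{\sqrt{\deg G_{\mathbb C}(k,n)}}=\Big(\frac\pi2\Big)^{N/2}\bigg(\frac{n^ne^{-n}}{\pi N\,k^km^m}\bigg)^{1/4}\exp\Big(-\frac18+O\Big(\frac m{k^2}\Big)\Big)\,.
\]
In particular the ratio always equals $(\pi/2)^{N/2}e^{O(n)}$, and its $N$-th root tends to $\sqrt{\pi/2}$ whenever $k\to\infty$.
\end{corollary}
Thus, for large $k$, each Schubert condition contributes a factor close to $\sqrt{\pi/2}$ beyond the square root of the complex count. The corollary is an asymptotic equivalent when $k/\sqrt n\to\infty$. For smaller $k$ one should use \eqref{eq:intro} itself.

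\section{Examples}\label{sec:examples}
\subsection{Planes of Half Dimension}
For $m=k$, Corollary \ref{cor:sqrt} gives
\[
\edeg G(k,2k)=\Big(1+O\big(\tfrac1k\big)\Big)\frac{e^{-1/8}}{\pi^{1/4}\sqrt k}\Big(\frac2e\Big)^{k/2}\Big(\frac\pi2\Big)^{k^2/2}\sqrt{\deg G_{\mathbb C}(k,2k)}\,.
\]

\subsection{Planes of Fixed Dimension}
\begin{corollary}\label{cor:fixed}
For fixed $k$ and $m\to\infty$,
\[
\edeg G(k,k+m)=\Big(1+O_k\big(\tfrac1m\big)\Big)\,A_k\Big(\frac2m\Big)^{\frac{k(k-1)}4}\Bigg(\frac{\sqrt\pi\,\Gamma(\frac{k+1}2)}{\Gamma(\frac k2)}\Bigg)^{\!km},
\quad A_k=\Big(\frac k{k+1}\Big)^{\frac D4}\frac{\prod_{j=1}^k\Gamma(\frac j2)}{\sqrt\pi\,(2\pi)^{\frac{k-1}2}}\,.
\]
\end{corollary}
For lines and planes in $d$-dimensional projective space this becomes
\[
\edeg G(2,d+1)\sim\frac{8}{3\pi^{5/2}\sqrt d}\Big(\frac{\pi^2}4\Big)^d\,,\qquad
\edeg G(3,d+1)\sim\frac{9\sqrt3}{2048\sqrt{2\pi}}\,\frac{8^d}{d^{3/2}}\,,
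\]
which recovers the formulas of \citet{Buergisser2020} and \citet{Lerario2021}, respectively.

We have not made the constant in the error term of \eqref{eq:intro} explicit. In the smallest nontrivial case, $G(2,4)$, the main term equals $\pi^4/64\approx1.52$, while \citet{Buergisser2020} compute the value $1.7262\ldots$

\appendix
\section{Proofs}\label{sec:proofs}
We write $w_i=x_i^2/|x|^2$. The vector $w$ is independent of $|x|$, its entries sum to one, and $\EE[kw_i]=1$. Hence
\begin{equation}\label{eq:Hw}
H(u)=\EE\Big[\Big(\sum_iku_i^2w_i\Big)^{1/2}\Big]\,.
\end{equation}
For $f\in\R^k$ we write $\av(f)=k^{-1}\sum_if_i$. Products and powers of vectors are taken entrywise.

\subsection{Proof of Proposition \ref{prop:reduction}}
Let $|u|=1$. Jensen's inequality in \eqref{eq:Hw} gives $H(u)\le1$. Concavity of the square root also gives $(\sum_iu_i^2x_i^2)^{1/2}\ge\sum_iu_i^2|x_i|$, so $H(u)\ge\sqrt{2/\pi}$.

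Since $\frac12\EE|x^TUx'|=(2\pi)^{-1/2}\EE|U^Tx|$, the support function of $K$ at a matrix $U$ with singular values $u$ is $H(u)$. Von Neumann's trace inequality states that $\langle U,Y\rangle\le\langle u,y\rangle$ when both vectors of singular values are in decreasing order. Conversely, for every $u\in\R^k$ there is a matrix $U$, with the same singular vectors as $Y$ and singular values $|u_i|$, such that $\langle U,Y\rangle=\langle u,y\rangle$. So for $t\ge0$ we have $tY\in K$ if and only if $t\langle u,y\rangle\le H(u)$ for all $u$. This gives \eqref{eq:radialmin}. The minimum is attained and at least $\sqrt{2/\pi}$ by the lower bound on $H$, and $u=y$ shows that it is at most one.

Finally,
\begin{equation}\label{eq:volC}
\vol\mathcal C(k,m)=\Big(\frac{\rho_k}{\sqrt{2\pi}}\Big)^N\frac{\pi^{N/2}}{\Gamma(\frac N2+1)}\,v(k,m)\,.
\end{equation}
Inserting this and $N!=2^N\pi^{-1/2}\,\Gamma(\frac{N+1}2)\Gamma(\frac N2+1)$ into Theorem \ref{thm:BL} yields \eqref{eq:reduction}.\qed

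\subsection{Proof of Theorem \ref{thm:radial}}
\begin{lemma}\label{lem:moments}
Let $\beta\in\R^k$ satisfy $\av(\beta)=0$. Put $\eps=\max_i|\beta_i|$, $q_j=\av(\beta^j)$ and $\xi=\sum_i\beta_iw_i$. Then $\EE[\xi]=0$ and
\begin{gather*}
\EE[\xi^2]=\frac{2q_2}{k+2}\,,\qquad\EE[\xi^3]=\frac{8q_3}{(k+2)(k+4)}\,,\qquad\EE[\xi^4]=\frac{12q_2^2}{k^2}+O\Big(\frac{\eps^4}{k^3}\Big)\,,\\
\EE[kw_i\xi]=\frac{2\beta_i}{k+2}\,,\qquad\EE[kw_i\xi^2]=\frac{2kq_2+8\beta_i^2}{(k+2)(k+4)}\,.
\end{gather*}
For each $j$, both $\EE[\xi^j]$ and $\EE[kw_i\xi^j]$ are $O_j(\eps^jk^{-\lceil j/2\rceil})$.
\end{lemma}
\begin{proof}
Let $Q=\sum_i\beta_ix_i^2=|x|^2\xi$. By independence of $w$ and $|x|$,
\[
\EE[\xi^j]=\frac{\EE[Q^j]}{k(k+2)\cdots(k+2j-2)}\,,\qquad\EE[kw_i\xi^j]=\frac{\EE[x_i^2Q^j]}{(k+2)\cdots(k+2j)}\,.
\]
The $l$-th cumulant of $Q$ is $2^{l-1}(l-1)!\,kq_l$. Under the probability measure with density $x_i^2$, the variable $x_i^2$ is $\chi^2_3$-distributed, and the cumulant becomes $2^{l-1}(l-1)!\,(kq_l+2\beta_i^l)$. Expressing moments through cumulants gives the displayed formulas. In both cases the first cumulant is $O(\eps)$ and the $l$-th is $O_l(k\eps^l)$. Hence the $j$-th moment is $O_j(k^{\lfloor j/2\rfloor}\eps^j)$, which gives the last claim.
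\end{proof}

\begin{lemma}\label{lem:normal}
Let $Y\in\Sph$ have rank $k\ge2$, and let $u$ be a unit vector attaining the minimum in \eqref{eq:radialmin}. Put $r=r(Y)$, $b_i=ku_i^2$, $\beta_i=b_i-1$, $\xi=\sum_i\beta_iw_i$ and $\eta_i=\EE[kw_i(1+\xi)^{-1/2}]$. Then for all $i$
\begin{equation}\label{eq:normal}
r^2(1+\alpha_i)=b_i\eta_i^2\,,\qquad\av(b\eta)=H(u)\,,\qquad\beta_i\le6\delta\,.
\end{equation}
\end{lemma}
\begin{proof}
Note that $1+\xi=\sum_ib_iw_i>0$ almost surely. By dominated convergence in \eqref{eq:Hw}, $H$ is differentiable at $u$, with $\partial_iH(u)=\EE[ku_iw_i(1+\xi)^{-1/2}]$. Minimality gives $\nabla H(u)=ry$. Since $y_i>0$, it follows that $u_i>0$, that $\eta_i$ is finite, and that $ry_i=u_i\eta_i$. Squaring gives the first identity. The second follows from $\av(b\eta)=\EE[(1+\xi)^{1/2}]$.

Jensen's inequality for the density $kw_i$ and Lemma \ref{lem:moments} give $\eta_i^{-2}\le1+2\beta_i/(k+2)$. As $r\le1$, the first identity implies $1+\beta_i\le(1+\alpha_i)(1+2\beta_i/(k+2))$, that is,
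\[
\frac k{k+2}\,\beta_i\le\alpha_i\Big(1+\frac{2\beta_i}{k+2}\Big)\,.
\]
The bracket lies in $(0,3]$ because $-1<\beta_i\le k-1$. Therefore $\beta_i\le3\delta(k+2)/k\le6\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:radial}]
We use the notation of both lemmas and abbreviate $H=H(u)$. In this proof implied constants depend only on $L$. By Lemma \ref{lem:normal} we have $0<b_i\le B:=1+6L$, so $\eps=O(1)$.

\emph{Step 1: a negative moment.} Let $k_0\ge8B$ be a constant depending on $L$, to be chosen in Step 5. If $k<k_0$ and $\delta>1/(12k_0)$, the claim holds for large $C_L$, since its left side is bounded. We show that in the remaining cases
\begin{equation}\label{eq:negmoment}
\EE\big[(1+\xi)^{-1}\big]\le8B\,.
\end{equation}
If $k<k_0$ and $\delta\le1/(12k_0)$, then $\beta_i\le6\delta$ and $\av(\beta)=0$ give
\begin{equation}\label{eq:smallk}
\eps\le6k_0\delta\le\tfrac12\,,
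\end{equation}
so $1+\xi\ge\frac12$. If $k\ge k_0$, let $J$ be the number of indices with $b_i\ge\frac12$. From $k=\sum_ib_i\le JB+k/2$ we get $J\ge k/(2B)\ge4$. The sum of the corresponding $w_i$ is Beta-distributed with parameters $J/2$ and $(k-J)/2$, or equals one if $J=k$. Its inverse has mean $(k-2)/(J-2)\le4B$. Since $1+\xi$ is at least half of this sum, \eqref{eq:negmoment} follows. Steps 2 to 4 depend on the case only through \eqref{eq:negmoment}, so their constants do not depend on $k_0$.

\emph{Step 2: the support function and its gradient.} On $[-1,\infty)$ the function $(1+z)^{1/2}$ differs from its Taylor polynomial of degree five by $O(z^6)$. Hence Lemma \ref{lem:moments} gives
\begin{equation}\label{eq:Hexp}
H=1-\frac{q_2}{4(k+2)}+\frac{q_3}{2(k+2)(k+4)}-\frac{15\,q_2^2}{32\,k^2}+O\Big(\frac{\eps^4}{k^3}\Big)\,.
\end{equation}
On $(-1,\infty)$ the function $(1+z)^{-1/2}$ differs from its Taylor polynomial of degree three by $O\big(z^4+z^4(1+z)^{-1/2}\big)$. By H\"older's inequality, \eqref{eq:negmoment} and $\EE[(kw_i)^4]\le105$,
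\[
\EE\big[kw_i\xi^4(1+\xi)^{-1/2}\big]\le\EE\big[(kw_i)^4\big]^{1/4}\,\EE\big[\xi^{16}\big]^{1/4}\,\EE\big[(1+\xi)^{-1}\big]^{1/2}=O\Big(\frac{\eps^4}{k^2}\Big)\,.
\]
Therefore
\[
\eta_i=1+\frac{3kq_2}{4(k+2)(k+4)}-\frac{\beta_i}{k+2}+\frac{3\beta_i^2}{(k+2)(k+4)}+O\Big(\frac{\eps^3}{k^2}\Big)\,.
\]
Put $\zeta_i=\eta_i-H=\eta_i-\av(b\eta)$. Since $\av(b)=1$, $\av(b\beta)=q_2$ and $\av(b\beta^2)=q_2+q_3$, we obtain
\begin{equation}\label{eq:zeta}
\zeta_i=-\frac{\beta_i-q_2}{k+2}+\frac{3(\beta_i^2-q_2)}{(k+2)(k+4)}+O\Big(\frac{\eps^3}{k^2}\Big)\,.
\end{equation}

\emph{Step 3: the radius in terms of $\beta$.} Averaging the first identity in \eqref{eq:normal} gives $r^2=\av(b\eta^2)=H^2+V$, where $V=\av(b\zeta^2)$. We have
\[
\av\big(b(\beta-q_2)^2\big)=q_2+q_3-q_2^2\,,\qquad\av\big(b(\beta-q_2)(\beta^2-q_2)\big)=q_3+O(\eps^4)\,.
\]
So \eqref{eq:zeta} and \eqref{eq:Hexp} yield
\begin{align*}
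V&=\frac{q_2+q_3-q_2^2}{(k+2)^2}-\frac{6q_3}{(k+2)^2(k+4)}+O\Big(\frac{\eps^4}{k^3}\Big)\,,\\
H^2&=1-\frac{q_2}{2(k+2)}+\frac{q_3}{(k+2)(k+4)}-\frac{7q_2^2}{8k^2}+O\Big(\frac{\eps^4}{k^3}\Big)\,.
\end{align*}
Adding these,
\[
r^2=1-\frac{kq_2}{2(k+2)^2}+\frac{2kq_3}{(k+2)^2(k+4)}-\frac{15q_2^2}{8k^2}+O\Big(\frac{\eps^4}{k^3}\Big)\,.
\]
As $r^2\in[2/\pi,1]$, we may expand the logarithm to second order and find
\begin{equation}\label{eq:logr}
2\log r=-\frac{kq_2}{2(k+2)^2}+\frac{2kq_3}{(k+2)^2(k+4)}-\frac{2q_2^2}{k^2}+O\Big(\frac{\eps^4}{k^3}\Big)\,.
\end{equation}

\emph{Step 4: the direction in terms of $\beta$.} By \eqref{eq:normal},
\[
\alpha_i=\beta_i+b_i\,\frac{2H\zeta_i+\zeta_i^2-V}{r^2}\,.
\]
Here $H$ and $r^{-2}$ are $1+O(\eps^2/k)$, while $\zeta_i=O(\eps/k)$ and $\zeta_i^2-V=(\beta_i^2-q_2)/(k+2)^2+O(\eps^3/k^2)$. Using \eqref{eq:zeta} and $b_i(\beta_i-q_2)=\beta_i+(\beta_i^2-q_2)-q_2\beta_i$, we get
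\begin{equation}\label{eq:alpha}
\alpha_i=\frac k{k+2}\,\beta_i+\theta\,(\beta_i^2-q_2)+\frac{2q_2\beta_i}{k+2}+O\Big(\frac{\eps^3}{k^2}\Big)\,,
\end{equation}
where
\[
\theta=-\frac2{k+2}+\frac6{(k+2)(k+4)}+\frac1{(k+2)^2}=O\Big(\frac1k\Big)\,.
\]
Averaging the square and the cube of \eqref{eq:alpha} gives
\begin{equation}\label{eq:s2s3}
\frac{s_2}{2k}=\frac{kq_2}{2(k+2)^2}+\frac{\theta q_3}{k+2}+\frac{2q_2^2}{k^2}+O\Big(\frac{\eps^4}{k^3}\Big)\,,\qquad s_3=\frac{k^3q_3}{(k+2)^3}+O(\eps^4)\,.
\end{equation}

\emph{Step 5: cancellation.} Add \eqref{eq:logr} and the first equation in \eqref{eq:s2s3}. The terms in $q_2$ and $q_2^2$ cancel, and the coefficient of $q_3$ is
\[
\frac{2k(k+2)-2(k+2)(k+4)+6(k+2)+(k+4)}{(k+2)^3(k+4)}=-\frac k{(k+2)^3(k+4)}\,.
\]
With the second equation in \eqref{eq:s2s3} this shows
\[
2\log r+\frac{s_2}{2k}=-\frac{s_3}{k^2(k+4)}+O\Big(\frac{\eps^4}{k^3}\Big)\,.
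\]
It remains to see that $\eps=O(\delta)$. By \eqref{eq:alpha} we have $\alpha_i=\beta_i+O(\eps/k)$. We can thus choose $k_0$ so that $\eps\le2\delta$ for all $k\ge k_0$. For $k<k_0$ we use \eqref{eq:smallk}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:laplace}}
\begin{lemma}\label{lem:tail}
Let $Y$ be uniform on $\Sph$, let $\ell\ge0$ and put $a=2\sqrt{(k+2\ell)/m}$. Then
\[
\Prb\big(\delta>36(a+a^2)\big)\le6\,e^{-k/2-\ell}\,.
\]
\end{lemma}
\begin{proof}
Write $Y=X/\|X\|_F$, where $X$ is a $k\times m$ standard Gaussian matrix. By \citet[Theorem II.13]{Davidson2001}, for $z\ge0$ each of the events $\sigma_{\max}(X)>\sqrt m+\sqrt k+z$ and $\sigma_{\min}(X)<\sqrt m-\sqrt k-z$ has probability at most $e^{-z^2/2}$. We take $z=\sqrt{k+2\ell}$, so that $\sqrt k+z\le a\sqrt m$.

Suppose $a\le\frac12$. Outside the two events all numbers $\sigma_i(X)^2/m$, and hence also their average, lie in $[(1-a)^2,(1+a)^2]$. This gives $\delta\le4a/(1-a)^2\le16a$.

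Suppose $a>\frac12$. The norm $\|X\|_F$ is independent of $Y$, and $\Prb(\|X\|_F^2\ge N/4)\ge3/16$ by the Paley--Zygmund inequality. Thus
\[
\tfrac3{16}\,\Prb\big(k\,\sigma_{\max}(Y)^2>4(1+a)^2\big)\le\Prb\big(\sigma_{\max}(X)>(1+a)\sqrt m\big)\le e^{-z^2/2}\,.
\]
Since $\alpha_i\ge-1$ and $1\le4(1+a)^2\le36a^2$, the claim follows.
\end{proof}

\begin{lemma}\label{lem:loop}
Put $\tau=s_3-s_2^2$ and $M=N+2+4t$. For $t\ge0$,
\begin{align}
M\,\EE_t[s_2]&=D-4t\,\EE_t[\tau]\,,\label{eq:loop1}\\
(M+6)\,\EE_t[\tau]&=(k-10)\,\EE_t[s_2]-2\,\EE_t[s_2^2]-4t\,\EE_t\big[s_4-s_2^2-2s_2s_3+s_2^3\big]\,.\label{eq:loop2}
\end{align}
\end{lemma}
\begin{proof}
On $\R^{k\times m}$ let $P_j=\tr\big((YY^T)^j\big)$. Then $\nabla P_j=2j(YY^T)^{j-1}Y$ and $\langle\nabla P_i,\nabla P_j\rangle=4ijP_{i+j-1}$. The linear maps $E\mapsto FEF'$ and $E\mapsto FE^TF'$ on $\R^{k\times m}$ have traces $\tr F\,\tr F'$ and $\tr(FF'^T)$, respectively. Applying this to the derivative of $\nabla P_j$ gives
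\[
\Delta P_2=4(k+m+1)P_1\,,\qquad\Delta P_3=6\big((k+m+2)P_2+P_1^2\big)\,.
\]
If $f$ and $g$ are homogeneous of degrees $d$ and $d'$, their restrictions to $\Sph$ satisfy
\[
\Delta_\Sph f=\Delta f-d(N+d-2)f\,,\qquad\langle\nabla_\Sph f,\nabla_\Sph g\rangle=\langle\nabla f,\nabla g\rangle-dd'fg\,.
\]
On $\Sph$ we have $P_1=1$, $kP_2=1+s_2$, $k^2P_3=1+3s_2+s_3$ and $k^3P_4=1+6s_2+4s_3+s_4$. Substituting,
\begin{align*}
\Delta_\Sph s_2&=4\big(D-(N+2)s_2\big)\,,&|\nabla_\Sph s_2|^2&=16(s_2+\tau)\,,\\
\Delta_\Sph s_3&=6\big((k^2+2k-8)s_2-(N+4)s_3\big)\,,&\langle\nabla_\Sph s_3,\nabla_\Sph s_2\rangle&=24\big(s_3+s_4-s_2^2-s_2s_3\big)\,.
\end{align*}
Integration by parts on $\Sph$ gives $\EE_t[\Delta_\Sph g]=t\,\EE_t[\langle\nabla_\Sph g,\nabla_\Sph s_2\rangle]$ for smooth $g$. The choice $g=s_2$ is \eqref{eq:loop1}. The choices $g=s_3$ and $g=s_2^2$ give
\begin{align*}
(M+2)\,\EE_t[s_3]&=(k^2+2k-8)\,\EE_t[s_2]-4t\,\EE_t\big[s_4-s_2^2-s_2s_3\big]\,,\\
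M\,\EE_t[s_2^2]&=(k^2+k+2)\,\EE_t[s_2]+4\,\EE_t[\tau]-4t\,\EE_t[s_2\tau]\,.
\end{align*}
Their difference is \eqref{eq:loop2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:laplace}]
(i) Equation \eqref{eq:loop1} at $t=0$ gives $\EE[s_2]=D/(N+2)$. By Jensen's inequality $Z(t)\ge e^{-D/(4k)}\ge e^{-k/2}$, so the density of $\Prb_t$ is at most $e^{k/2}$. In Lemma \ref{lem:tail} we have $a\le2\sqrt{\lambda(1+\ell)}$, because $k\ge2$. As $\lambda\le1$, it follows that
\[
\Prb_t\big(\delta>216\sqrt\lambda\,(1+\ell)\big)\le6e^{-\ell}\qquad\text{for all }\ell\ge0\,.
\]
Integrating this tail gives the moment bounds.

(ii) By (i) and $|s_j|\le\delta^j$, the right side of \eqref{eq:loop2} is $O(k\lambda+m\lambda^2)=O(k\lambda)$. Since $M\ge km$,
\begin{equation}\label{eq:tau}
\EE_t[\tau]=O(\lambda/m)\,.
\end{equation}
Hence $\EE_t[s_3]=\EE_t[\tau]+\EE_t[s_2^2]=O(\lambda^2)$.

(iii) By \eqref{eq:loop1} and \eqref{eq:tau},
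\[
-\frac{d}{dt}\log Z(t)=\EE_t[s_2]=\frac D{N+2+4t}+O\Big(\frac\lambda N\Big)=\frac D{N+4t}+O\Big(\frac1{m^2}\Big)\,,
\]
where we used $\lambda/N=m^{-2}$ and $D\le2k^2$. Integration from $0$ to $t\le m/4$ gives the claim.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
For $k=1$ we have $v=1$ and $D=0$. Let $k\ge2$, $t=m/4$ and $Z=Z(t)$. Since $m\ge n/2$, Theorem \ref{thm:laplace}(iii) reduces the first claim to
\begin{equation}\label{eq:goal}
v(k,m)=Z\,\big(1+O(1/m)\big)\,.
\end{equation}

Apply Lemma \ref{lem:tail} with $\ell=4\log m$. Then $a=2\sqrt{(k+8\log m)/m}\le4$. Let $\Omega$ be the event that $Y$ has rank $k$ and $\delta\le180a$. The lemma and Theorem \ref{thm:laplace}(i) give
\begin{equation}\label{eq:bad}
\Prb(\Omega^c)\le6Zm^{-4}\,,\qquad\Prb_t(\Omega^c)\le6m^{-4}\,.
\end{equation}
Put $R=N\log r(Y)+ts_2$. As $r\le1$, the first bound shows that
\[
v(k,m)=Z\Big(\EE_t\big[e^R\,\mathbf 1_\Omega\big]+O(m^{-4})\Big)\,.
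\]
On $\Omega$, Theorem \ref{thm:radial} applies with $L=720$ and gives
\[
R=-\frac{m\,s_3}{2k(k+4)}+O\Big(\frac{m\delta^4}{k^2}\Big)\,,\qquad|R|=O\Big(\frac{m\delta^3}{k^2}\Big)=O\bigg(\frac{(k+\log m)^{3/2}}{k^2\sqrt m}\bigg)=O(1)\,.
\]
Thus $e^R=1+R+O(R^2)$ on $\Omega$. By Theorem \ref{thm:laplace}(i),
\[
\EE_t\big[R^2\,\mathbf 1_\Omega\big]=O\Big(\frac{m^2\lambda^3}{k^4}\Big)=O\Big(\frac1N\Big)\,,\qquad\frac m{k^2}\,\EE_t[\delta^4]=O\Big(\frac1m\Big)\,.
\]
By Theorem \ref{thm:laplace}(ii), the Cauchy--Schwarz inequality and \eqref{eq:bad},
\[
\frac m{k^2}\,\big|\EE_t[s_3\mathbf 1_\Omega]\big|\le\frac m{k^2}\Big(\big|\EE_t[s_3]\big|+\EE_t[\delta^6]^{1/2}\,\Prb_t(\Omega^c)^{1/2}\Big)=O\Big(\frac1m\Big)\,.
\]
Hence $\EE_t[e^R\mathbf 1_\Omega]=1+O(1/m)$, which proves \eqref{eq:goal}. The remaining claims follow from \eqref{eq:reduction} and \eqref{eq:volC}.\qed

\subsection{Proofs of Corollaries \ref{cor:sqrt} and \ref{cor:fixed}}
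\begin{proof}[Proof of Corollary \ref{cor:sqrt}]
The duplication formula can be written as $\Gamma(j)=2^{j-1}(2\pi)^{-1/2}c_j\,\Gamma(\frac j2)^2$. Applying it to every factor of \eqref{eq:schubert} gives
\[
\deg G_{\mathbb C}(k,n)=\frac{c_{N+1}}{\sqrt{2\pi}}\prod_{j=1}^k\frac{c_j}{c_{m+j}}\cdot\Bigg(\Gamma\big(\tfrac{N+1}2\big)\prod_{j=1}^k\frac{\Gamma(\frac j2)}{\Gamma(\frac{m+j}2)}\Bigg)^{\!2}.
\]
Together with \eqref{eq:reduction} this yields the exact identity
\[
\frac{\edeg G(k,n)}{\sqrt{\deg G_{\mathbb C}(k,n)}}=\Big(\frac\pi2\Big)^{N/2}\Big(\frac2\pi\Big)^{1/4}v(k,m)\,\rho_k^N\,c_{N+1}^{-1/2}\prod_{j=1}^k\Big(\frac{c_{m+j}}{c_j}\Big)^{1/2}.
\]
The product telescopes. With Stirling's formula $\Gamma(\frac{j+1}2)=\sqrt{2\pi}\,(\frac j{2e})^{j/2}e^{O(1/j)}$ we get
\[
\prod_{j=1}^k\frac{c_{m+j}}{c_j}=\frac{\sqrt\pi\,\Gamma(\frac{n+1}2)}{\Gamma(\frac{k+1}2)\Gamma(\frac{m+1}2)}=\Big(\frac{n^n}{2k^km^m}\Big)^{1/2}e^{O(1/k)}\,.
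\]
Stirling's series gives $\log\rho_k=-\frac1{4k}+O(k^{-3})$. Hence $N\log\rho_k=-\frac m4+O(m/k^2)$ and $c_{N+1}=\sqrt N\,e^{O(1/N)}$. Finally, Theorem \ref{thm:main} and the positivity of $v$ give
\[
\log v(k,m)=-\frac D4\log\Big(1+\frac1k\Big)+O\Big(\frac1n\Big)=-\frac k4-\frac18+O\Big(\frac1k\Big)\,.
\]
Since $1/k\le m/k^2$, the formula follows. The last assertion of the corollary uses $1\le n^n/(k^km^m)\le2^n$ and $n/N\le2/k$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:fixed}]
For fixed $j$ we have $\Gamma(\frac{m+j}2)=\sqrt{2\pi}\,(\frac m2)^{(m+j-1)/2}e^{-m/2}(1+O_j(1/m))$. Therefore
\[
\frac{\Gamma(\frac{N+1}2)}{\prod_{j=1}^k\Gamma(\frac{m+j}2)}=(2\pi)^{\frac{1-k}2}\,k^{N/2}\Big(\frac2m\Big)^{\frac{k(k-1)}4}\big(1+O_k(1/m)\big)\,.
\]
Inserting this into \eqref{eq:intro} gives the claim.
\end{proof}

\end{document}
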